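\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{remarki}[theoremi]{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pvint}{\operatorname{pv}\!\int}

\title[Stochastic Green's formula through complex powers]
{Stochastic Green's formula through complex powers of the Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sauzedde's almost sure Green formula for the planar
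Brownian motion and bridge, by applying It\^o's formula to $(X_t-z)^a$ for
small $a>0$. No prior estimate on Brownian windings is needed. The limit
theorem for Poissonian magnetic impurities follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stochastic Green's formula}
Let $\eta=\eta_1\dd x^1+\eta_2\dd x^2$ be a $1$-form on the plane, and let
$f=\partial_1\eta_2-\partial_2\eta_1$. Green's formula computes the integral
of $\eta$ along a smooth loop $X$ from the number of turns $\n_X(z)$ that $X$
makes around each point $z$:
\[
\int_X\eta=\int_{\R^2}\n_X f\dd\lambda,
\]
where $\lambda$ is the Lebesgue measure. When $X$ is Brownian, the area of
$\{\n_X=k\}$ is of order $k^{-2}$ \cite{Werner94}, and $\n_X$ is not
integrable. Sauzedde \cite{Green} showed that the formula survives if the large
values of $\n_X$ are truncated symmetrically. Our purpose is to give a simpler
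proof of this theorem.

For $N>0$, let $\cut_N(x)$ be the point of $[-N,N]$ nearest to $x$. We call
$f:\R^2\to\R$ a \emph{H\"older function} if there is $\beta\in(0,1)$, which may
depend on $f$, such that $f$ is $\beta$-H\"older continuous on bounded sets.
From now on, $X:[0,T]\to\R^2$ is a Brownian motion, or a Brownian bridge whose
endpoints may coincide. We close it into a loop $\bar X$ with the segment
$[X_T,X_0]$, and $\n_X$ is the winding function of $\bar X$.

\begin{theoremi}\label{th:green}
Almost surely, for all H\"older functions $f$ simultaneously, the limits
\begin{equation}\label{eq:pv}
\pvint\n_Xf\dd\lambda\coloneqq\lim_{N\to\infty}\int_{\R^2}\cut_N(\n_X)f\dd\lambda
=\lim_{N\to\infty}\int_{\R^2}\n_X\one_{|\n_X|\leq N}\,f\dd\lambda
\end{equation}
exist and coincide. If $\eta$ is a $1$-form of class $\mathcal C^1$ and
$f=\partial_1\eta_2-\partial_2\eta_1$ is a H\"older function, then almost
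surely
\begin{equation}\label{eq:green}
\pvint\n_Xf\dd\lambda=\int_0^T\eta\circ\dd X+\int_{[X_T,X_0]}\eta,
\end{equation}
where $\circ$ denotes Stratonovich integration.
\end{theoremi}

This contains Theorem 1 and Corollary 2 of \cite{Green}. Before that work,
Werner \cite{Werner95} had obtained Green formulas with other regularisations
and convergence in probability, and the case $\eta=x^1\dd x^2$ had been settled
in \cite{LAWA}. The proof in \cite{Green} cuts the path into small pieces, shows
that the principal value is additive, and compares $X$ with a polygon. It rests
on quantitative estimates from \cite{LAWA,BWE} for the sets of points with large
winding and for their intersections. Bridges require a further decomposition.

We replace all of this with one identity. Identify $\R^2$ with $\mathbb C$ and
let $X_0=0$. Followed continuously along the loop, the power $(1-\bar X_t/z)^a$
starts at $1$ and ends at $e^{2\pi ia\n_X(z)}$. It\^o's formula therefore gives
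\begin{equation}\label{eq:idea}
\frac{e^{2\pi ia\n_X(z)}-1}{2\pi ia}
=\frac1{2\pi i}\int\Big(1-\frac{\bar X_t}{z}\Big)^a\frac{\dd\bar X_t}{\bar X_t-z}.
\end{equation}
At $a=0$ this is the usual integral for the index, whose kernel just fails to be
locally square-integrable in $z$. For small $a>0$ the kernel is locally
square-integrable, so we may integrate \eqref{eq:idea} against $f$ and exchange
the two integrals. After the exchange, the right-hand side converges at a
polynomial rate as $a\to0$. Since $\cut_N$ is a superposition of sines, the
Riemann--Lebesgue lemma turns this into convergence as $N\to\infty$.

Several ingredients are borrowed. The stochastic integral for the index and
It\^o's formula for holomorphic functions are classical; see \cite{Yor} and
\cite[Chapter V]{RY}. The obstruction to exchanging the integrals at $a=0$ is
pointed out in \cite{Amperean}, where the kernel is mollified instead. The
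integral of $e^{2\pi ia\n_X}-1$ and its behaviour as $a\to0$ were studied in the
physics literature by Desbois, Furtlehner and Ouvry \cite{DFO}, whose
Hamiltonian analysis also uses the factor $|x-z|^{a}$. The passage from sines to
cut-offs is Dini's test, in the spirit of the results of Zygmund \cite{Zygmund}
and Pitman \cite{Pitman} on the derivative of a characteristic function. What we
have not found in earlier work is the use of \eqref{eq:idea} to prove
Theorem~\ref{th:green}.

\subsection{Magnetic impurities}
Green's formula comes from the real part of \eqref{eq:idea}. Adding the
imaginary part yields the main theorem of \cite{BWE}. In \cite{Green}, a
quantitative form of that theorem is the starting point. Here it is a
by-product, which enters Theorem~\ref{th:green} only to compare the two
cut-offs.

\begin{theoremi}\label{th:tail}
Almost surely, for every continuous function $f$ and for both signs,
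\[
\lim_{N\to\infty}N\int_{\{\pm\n_X>N\}}f\dd\lambda=\frac1{2\pi}\int_0^Tf(X_t)\dd t.
\]
\end{theoremi}

From these two theorems, dominated convergence gives the other result of
\cite{Green}. It describes the Aharonov--Bohm phase acquired by a Brownian
particle among many weak magnetic vortices, in an inhomogeneous version of the
model of \cite{DFO}.

\begin{theoremi}\label{th:magne}
For almost every $X$, the following holds for all H\"older functions $f,g$ with
$g\geq0$, and all $\alpha\in\R$. If $\mathcal P_\rho$ is a Poisson process with
intensity $\rho g\dd\lambda$, and $\E^{\mathcal P}$ is the expectation over
$\mathcal P_\rho$ with $X$ held fixed, then
\[
\lim_{\rho\to\infty}\E^{\mathcal P}\Big[\exp\Big(\frac{i\alpha}\rho
\sum_{z\in\mathcal P_\rho}\n_X(z)f(z)\Big)\Big]
=\exp\Big(i\alpha\pvint\n_Xfg\dd\lambda
-\frac{|\alpha|}2\int_0^T|f(X_t)|g(X_t)\dd t\Big).
\]
\end{theoremi}

\begin{remarki}
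No result from \cite{Green,LAWA,BWE} is used below. We do not reprove the rate
of convergence that \cite{BWE} gives in Theorem~\ref{th:tail}, since our
argument does not need it.
\end{remarki}

\section{Notations}

\subsection{A bounded loop}
By translation, we assume $X_0=0$. In the usual augmentation of the filtration
of $X$, we have $X=B+A$, where $B$ is a planar Brownian motion and $A$ is
continuous, adapted and of finite variation on $[0,T]$. For the Brownian motion,
$A=0$. For the bridge ending at $y$, $A_t=\int_0^t\frac{y-X_u}{T-u}\dd u$, whose
variation is finite because $\E|y-X_u|=O(\sqrt{T-u})$.

Fix an integer $R\geq1$, set $S\coloneqq T+1$, and define
\[
\sigma\coloneqq T\wedge\inf\Big\{t:|X_t|+\int_0^t|\dd A_u|\geq R\Big\},
\qquad
Z_t\coloneqq\begin{cases}X_{t\wedge\sigma}&\text{for }0\leq t\leq T,\\
(S-t)X_\sigma&\text{for }T\leq t\leq S.\end{cases}
\]
The filtration is kept constant after $T$. Then $Z$ is a continuous
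semimartingale with $Z_0=Z_S=0$ and $|Z|\leq R$. Its martingale part is
$B_{\cdot\wedge\sigma}$, and the remaining part has total variation at most
$2R$. Almost surely, $\sigma=T$ and $Z=\bar X$ for all large $R$. It is
therefore enough to prove the three theorems for the loop $Z$, with
$\int_0^Tf(X_t)\dd t$ replaced by
\[
\nu(f)\coloneqq\int_0^\sigma f(X_t)\dd t.
\]

The range of a planar Brownian motion is almost surely $\lambda$-negligible. The
same holds for the bridge, by absolute continuity on $[0,T']$ for each $T'<T$,
and hence for $Z$. By Fubini's theorem, almost every point is almost surely
avoided by $Z$.

We let $D'\subset D$ be the open discs with centre $0$ and radii $2R$ and $3R$.

\subsection{Differential forms and integrals}
We write $\langle h,f\rangle\coloneqq\int hf\dd\lambda$, without complex
conjugation, and, as in \cite{Green},
$f(\mathcal D)\coloneqq\int_{\mathcal D}f\dd\lambda$. For $s\in(0,1)$, $H^s$ is
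the Sobolev space of complex functions on the plane with
\[
\|f\|_{H^s}^2\coloneqq\|f\|_{L^2}^2
+\iint\frac{|f(x)-f(y)|^2}{|x-y|^{2+2s}}\dd x\dd y<\infty.
\]
It contains every compactly supported $\beta$-H\"older function with $\beta>s$.
Its dual for the pairing $\langle\cdot,\cdot\rangle$ is the separable Hilbert
space $H^{-s}$. The letter $C$ denotes deterministic constants which depend only
on $T$, $R$ and $s$.

Integrals against $\dd Z$ are It\^o integrals. The Stratonovich integral of a
$\mathcal C^1$ form along $Z$ is given by the usual conversion formula
\begin{equation}\label{eq:strato}
\int_Z\eta=\int_0^S\eta_1(Z_t)\dd Z^1_t+\int_0^S\eta_2(Z_t)\dd Z^2_t
+\tfrac12\nu(\partial_1\eta_1+\partial_2\eta_2).
\end{equation}
On the event $\{\sigma=T\}$, this is the right-hand side of \eqref{eq:green}.
Since $Z$ is a loop, It\^o's formula reads
\begin{equation}\label{eq:exact}
\int_Z\dd h=0\qquad\text{almost surely, for each }h\in\mathcal C^2(D').
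\end{equation}

\subsection{Winding}
Let $\n$ be the winding function of $Z$, set to $0$ on the range of $Z$. It
vanishes for $|z|>R$. For real $N>0$ and $a>0$, we set
\[
\mathcal D^\pm_N\coloneqq\{\pm\n>N\},\qquad
W_a\coloneqq\frac{e^{2\pi ia\n}-1}{2\pi ia}.
\]

For $z\in D\setminus Z([0,t])$, let $(L_u(z))_{u\leq t}$ be the continuous
determination of $\log(1-Z_u/z)$ with $L_0(z)=0$. For $a\in[0,\frac12]$, define
\[
P^a_t(z)\coloneqq e^{aL_t(z)},\qquad K^a_t(z)\coloneqq\frac{P^a_t(z)}{Z_t-z}.
\]
For all other $z$, we put $P^a_t(z)\coloneqq1$ and $K^a_t(z)\coloneqq0$. These
are Borel functions of $z$ and of the stopped path $Z_{\cdot\wedge t}$, so they
are measurable for the product of the Borel and predictable $\sigma$-fields. By
definition of the winding number, $L_S=2\pi i\n$, so that
$P^a_S-1=2\pi ia\,W_a$.

The moduli of $P^a$ and $K^a$ do not involve the winding. For
$z\in D\setminus Z([0,t])$,
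\begin{align}
|P^a_t(z)|^2&\leq(1+R/|z|)^{2a}\leq1+2aR/|z|,\label{eq:P}\\
|K^a_t(z)|&=|z|^{-a}|Z_t-z|^{a-1}\leq|z|^{-1}+|Z_t-z|^{-1}.\label{eq:K}
\end{align}
In particular, for each $r\in[1,2)$, the norm $\|K^a_t\|_{L^r}$ is bounded
uniformly in $a$, $t$ and $\omega$.

\section{Former results}
We use three textbook facts, none of which concerns windings. The first is the
dual form of the Sobolev embedding $H^s\subset L^{2/(1-s)}$.

\begin{lemma}[{\cite[Theorem 6.5]{DPV}}]\label{le:sobolev}
For $s\in(0,1)$ and $h\in L^{2/(1+s)}(\R^2)$, we have
$\|h\|_{H^{-s}}\leq C\|h\|_{L^{2/(1+s)}}$.
\end{lemma}

The second is It\^o's isometry and Doob's inequality for the martingale part of
$Z$, combined with the triangle inequality for the finite variation part.

\begin{lemma}\label{le:doob}
Let $F$ be a bounded predictable process with values in a separable complex
Hilbert space, and let $Y$ be a random variable such that $\|F_t\|^2\leq Y$ for
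all $t$. Then
\[
\E\Big[\sup_{t\leq S}\Big\|\int_0^tF_u\dd Z_u\Big\|^2\Big]\leq(16T+8R^2)\,\E[Y].
\]
\end{lemma}

Recall that such integrals commute with continuous linear forms. The third fact
is the stochastic Fubini theorem.

\begin{lemma}[{\cite[Chapter IV, Theorem 65]{Protter}}]\label{le:fubini}
Let $\mu$ be a finite measure on $D$. Let $F_t(z)$ be measurable for the product
of the Borel and predictable $\sigma$-fields, with $\int_D|F_t|^2\dd\mu$ bounded
uniformly in $t$ and $\omega$. Then, for each $t$, almost surely,
\[
\int_D\Big(\int_0^tF_u(z)\dd Z_u\Big)\mu(\dd z)
=\int_0^t\Big(\int_DF_u\dd\mu\Big)\dd Z_u,
\]
where the inner integral on the left is taken in a jointly measurable version.
\end{lemma}

\section{Stokes formula}

\subsection{Strategy, and existence of a limit}\label{sec:strategy}
Fix $s\in(0,1)$. By \eqref{eq:K} and Lemma~\ref{le:sobolev}, each $K^a$ is a
bounded predictable process in $H^{-s}$. We can thus define a random element of
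$H^{-s}$ by
\[
W_0\coloneqq\frac1{2\pi i}\int_0^SK^0_t\dd Z_t.
\]
The proof consists of three lemmas. The first states that $W_a$ approaches $W_0$
fast enough for Dini's test. The second, which is deterministic, converts this
into a statement about cut-offs. The third computes $W_0$.

\begin{lemma}\label{le:main}
Almost surely,
\begin{equation}\label{eq:dini}
\int_0^{1/2}\Big(\|W_a\|_{L^1}+\frac{\|W_a-W_0\|_{H^{-s}}}{a}\Big)\dd a<\infty.
\end{equation}
\end{lemma}

\begin{lemma}\label{le:cut}
On the event \eqref{eq:dini}, for every bounded real function $f\in H^s$, there
is a real number $c$ such that, as $N\to\infty$,
\begin{align}
\int\cut_N(\n)f\dd\lambda&=\re\langle W_0,f\rangle+o(1),\label{eq:odd}\\
\int|\cut_N(\n)|f\dd\lambda&=\tfrac2\pi\im\langle W_0,f\rangle\log N+c+o(1).\label{eq:even}
\end{align}
\end{lemma}

\begin{lemma}\label{le:ident}
Let $f$ be a real $\beta$-H\"older function with compact support in $D$, where
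$\beta>s$. Then $\im\langle W_0,f\rangle=\frac12\nu(f)$ almost surely. If $\eta$
is a $\mathcal C^1$ form with $\partial_1\eta_2-\partial_2\eta_1=f$ on $D'$,
then $\re\langle W_0,f\rangle=\int_Z\eta$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:green} for the cut-off $\cut_N$]
Almost surely, \eqref{eq:dini} holds for all $s\in\{\frac12,\frac13,\dots\}$.
This event does not depend on $f$. Given a H\"older function $f$ with exponent
$\beta$, pick such an $s<\beta$. Multiply $f$ by a smooth function which equals
$1$ on $D'$ and has compact support in $D$. This leaves
$\int\cut_N(\n)f\dd\lambda$ unchanged, and now $f\in H^s$. By \eqref{eq:odd},
the first limit in \eqref{eq:pv} exists and equals $\re\langle W_0,f\rangle$.
Lemma~\ref{le:ident} then gives \eqref{eq:green}.
\end{proof}

\subsection{Proof of Lemma~\ref{le:main}}
Let $a\in(0,\frac12]$.

\smallskip\noindent\emph{Step 1: the identity.}
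Let $z\in D$ be a point that $Z$ almost surely avoids. Locally in time, $P^a(z)$
is a holomorphic function of $Z$, with derivative $aK^a(z)$. Holomorphic
functions are harmonic, so It\^o's formula has no second order term:
\[
P^a_t(z)-1=a\int_0^tK^a_u(z)\dd Z_u.
\]
For a bounded Borel function $f$, apply Lemma~\ref{le:fubini} with
$\mu(\dd z)=|z|^{-a}\dd z$ and $F_t(z)=|z|^aK^a_t(z)f(z)$. Its assumption holds
because $|F_t(z)|\leq\|f\|_\infty|Z_t-z|^{a-1}$ and
\[
\int_D|Z_t-z|^{2a-2}|z|^{-a}\dd z
\leq\int_D\big(|Z_t-z|^{a-2}+|z|^{a-2}\big)\dd z\leq\frac Ca.
\]
We obtain
\begin{equation}\label{eq:identity}
\langle P^a_t-1,f\rangle=a\int_0^t\langle K^a_u,f\rangle\dd Z_u.
\end{equation}
Both sides are continuous in $t$, the left one by \eqref{eq:P} and dominated
convergence. Hence \eqref{eq:identity} holds almost surely for all $t$ at once.
Taking $t=S$, and $f$ in a countable family of test functions dense in $H^s$,
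we get
\begin{equation}\label{eq:difference}
W_a-W_0=\frac1{2\pi i}\int_0^S(K^a_t-K^0_t)\dd Z_t
\qquad\text{in }H^{-s},\text{ almost surely.}
\end{equation}

\smallskip\noindent\emph{Step 2: $P^a$ is close to $1$.}
Let $Y_a\coloneqq\sup_{t\leq S}\|P^a_t-1\|_{L^2}^2$. We write
\[
|P^a_t-1|^2=(|P^a_t|^2-1)-2\re(P^a_t-1)
\]
and integrate over $D$. Using \eqref{eq:P} for the first term, and
\eqref{eq:identity} with $f=1$ for the second,
\[
Y_a\leq2aR\int_D\frac{\dd z}{|z|}
+2a\sup_{t\leq S}\Big|\int_0^t\langle K^a_u,1\rangle\dd Z_u\Big|.
\]
By \eqref{eq:K}, $|\langle K^a_u,1\rangle|\leq C$, so Lemma~\ref{le:doob} gives
\begin{equation}\label{eq:Y}
\E[Y_a]\leq Ca.
\end{equation}

\smallskip\noindent\emph{Step 3: $W_a$ is close to $W_0$.}
Since $|P^a_t-1|^{1-s/2}\leq1+|P^a_t|$, we have
\[
|K^a_t-K^0_t|=|P^a_t-1|\,|K^0_t|\leq|P^a_t-1|^{s/2}\big(|K^0_t|+|K^a_t|\big).
\]
Let $r\coloneqq\frac4{2+s}<2$, so that $\frac{1+s}2=\frac s4+\frac1r$. By
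Lemma~\ref{le:sobolev}, H\"older's inequality and \eqref{eq:K},
\[
\|K^a_t-K^0_t\|_{H^{-s}}
\leq C\|P^a_t-1\|_{L^2}^{s/2}\big(\|K^0_t\|_{L^r}+\|K^a_t\|_{L^r}\big)
\leq CY_a^{s/4}.
\]
We apply Lemma~\ref{le:doob} to \eqref{eq:difference}, and then Jensen's
inequality and \eqref{eq:Y}:
\[
\E\|W_a-W_0\|_{H^{-s}}\leq C\,\E[Y_a^{s/2}]^{1/2}\leq Ca^{s/4}.
\]
Moreover $\|W_a\|_{L^1}\leq Ca^{-1}Y_a^{1/2}$ by the Cauchy--Schwarz inequality
on $D$, so $\E\|W_a\|_{L^1}\leq Ca^{-1/2}$. The integral in \eqref{eq:dini}
therefore has finite expectation.\qed

\subsection{Proof of Lemma~\ref{le:cut}}
We have $\cut_N(x)=\frac12(|x+N|-|x-N|)$ and
$|\cut_N(x)|=|x|+N-\frac12(|x+N|+|x-N|)$. Inserting
$|y|=\pi^{-2}\int_0^\infty(1-\cos2\pi ay)\,a^{-2}\dd a$ in the right-hand sides
gives
\begin{align*}
\cut_N(x)&=\frac2\pi\int_0^\infty\frac{\sin2\pi ax}{2\pi a}\,\frac{\sin2\pi aN}a\dd a,\\
|\cut_N(x)|&=\frac2\pi\int_0^\infty\frac{1-\cos2\pi ax}{2\pi a}\,\frac{1-\cos2\pi aN}a\dd a.
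\end{align*}
For $x=\n(z)$, the first factors in these integrals are $\re W_a(z)$ and
$\im W_a(z)$. The second factors are at most $\min(2\pi N,2/a)$ in absolute
value. As $\|W_a\|_{L^1}$ is integrable near $0$ and at most $C/a$, we may
integrate against $f$ and apply Fubini's theorem.

Let $w\coloneqq\langle W_0,f\rangle$, and define $q$ by
$\langle W_a,f\rangle=we^{-a}+aq(a)$. The function $q$ is integrable on
$(0,\infty)$: near $0$ by \eqref{eq:dini}, and near infinity because
$q(a)=O(a^{-2})$. The contribution of $we^{-a}$ is an elementary Laplace
transform, and we find
\begin{align*}
\frac\pi2\int\cut_N(\n)f\dd\lambda
&=(\re w)\arctan(2\pi N)+\int_0^\infty\re q(a)\,\sin(2\pi aN)\dd a,\\
\frac\pi2\int|\cut_N(\n)|f\dd\lambda
&=\frac{\im w}2\log(1+4\pi^2N^2)+\int_0^\infty\im q(a)\,(1-\cos2\pi aN)\dd a.
\end{align*}
Both claims follow from the Riemann--Lebesgue lemma.\qed

\subsection{Proof of Lemma~\ref{le:ident}}
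Let $V\coloneqq\frac1{2\pi}\log|\cdot|*f$. Since $f$ is H\"older and compactly
supported, $V$ is of class $\mathcal C^2$, $\Delta V=f$, and
\[
(\partial_1V-i\partial_2V)(x)=\frac1{2\pi}\int\frac{f(z)}{x-z}\,\lambda(\dd z)
\]
(see \cite[Lemmas 4.1 and 4.2]{GT}). Thus
$\langle K^0_t,f\rangle=2\pi(\partial_1V-i\partial_2V)(Z_t)$, and
\[
\langle W_0,f\rangle
=\int_0^S\big(\partial_1V(Z_t)\dd Z^2_t-\partial_2V(Z_t)\dd Z^1_t\big)
-i\int_0^S\big(\partial_1V(Z_t)\dd Z^1_t+\partial_2V(Z_t)\dd Z^2_t\big).
\]
By \eqref{eq:strato} and \eqref{eq:exact} applied to $\dd V$, the second
integral equals $-\frac12\nu(f)$. This gives the imaginary part.

The form $\eta^0\coloneqq-\partial_2V\dd x^1+\partial_1V\dd x^2$ has zero
divergence, so by \eqref{eq:strato} the first integral equals $\int_Z\eta^0$.
Since $\Delta V=f$, the $\mathcal C^1$ form $\eta-\eta^0$ is closed on the disc
$D'$. It is therefore equal to $\dd h$ for some $h\in\mathcal C^2(D')$, and
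\eqref{eq:exact} gives $\int_Z\eta^0=\int_Z\eta$.\qed

\subsection{Large windings and the other cut-off}
We differentiate \eqref{eq:even} with respect to $N$, by the standard monotone
density argument.

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Fix a sign, and a smooth function $f\geq0$ with compact support in $D$. By the
three lemmas of Section~\ref{sec:strategy}, almost surely, there is $c'\in\R$
such that
\[
U(N)\coloneqq\int_0^Nf(\mathcal D^\pm_x)\dd x
=\int\frac{|\cut_N(\n)|\pm\cut_N(\n)}2\,f\dd\lambda
=\frac{\nu(f)}{2\pi}\log N+c'+o(1).
\]
The map $x\mapsto f(\mathcal D^\pm_x)$ is non-increasing, so for $\kappa>1$,
\[
\frac{U(\kappa N)-U(N)}{\kappa-1}\leq Nf(\mathcal D^\pm_N)
\leq\frac{U(N)-U(N/\kappa)}{1-1/\kappa}.
\]
Both numerators tend to $\frac{\nu(f)}{2\pi}\log\kappa$ as $N\to\infty$. Letting
then $\kappa\downarrow1$, we obtain $Nf(\mathcal D^\pm_N)\to\nu(f)/2\pi$.

The positive measures $N\one_{\mathcal D^\pm_N}\lambda$ and $\nu$ are carried by
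the disc $\{|z|\leq R\}$. Apply the above to a countable family of functions $f$
whose span is uniformly dense in the continuous functions on this disc, and one
of which equals $1$ there. The latter bounds the total masses, so the
convergence extends to all continuous $f$ on a single almost sure event.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:green}]
The two integrals in \eqref{eq:pv} differ by
$Nf(\mathcal D^+_N)-Nf(\mathcal D^-_N)$. By Theorem~\ref{th:tail}, almost
surely, this tends to $0$ for all continuous $f$.
\end{proof}

\section{Magnetic impurities}

\begin{proof}[Proof of Theorem~\ref{th:magne}]
Fix a path for which \eqref{eq:pv} and Theorem~\ref{th:tail} hold for all test
functions. The latter, with $f=1$, shows that
\[
\Lambda\coloneqq\sup_{N>0}N\lambda(\{|\n|>N\})<\infty.
\]
Replacing $f$ with $\alpha f$, we assume $\alpha=1$. By Campbell's formula, the
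expectation in the theorem is $\exp(G_\rho)$, where
$G_\rho\coloneqq\rho\int(e^{if\n/\rho}-1)g\dd\lambda$. Fix $M>0$, set
$m\coloneqq\cut_{M\rho}(\n)/\rho$, and decompose
\[
G_\rho=\rho\int(e^{if\n/\rho}-e^{ifm})g\dd\lambda
+i\int\cut_{M\rho}(\n)fg\dd\lambda
+\rho\int(e^{ifm}-1-ifm)g\dd\lambda.
\]
Below, supremum norms are taken over $D$. The first integrand vanishes unless
$|\n|>M\rho$, so the first term has modulus at most $2\Lambda\|g\|_\infty/M$.
The second term tends to $i\pvint\n fg\dd\lambda$ as $\rho\to\infty$. By the
fundamental theorem of calculus, the third term equals
\[
\sum_\pm\int_0^M\rho\,\phi^\pm_x(\mathcal D^\pm_{\rho x})\dd x,
\qquad\text{where}\quad\phi^\pm_x\coloneqq\pm if(e^{\pm ixf}-1)g.
\]
As $|\phi^\pm_x|\leq xf^2g$, the integrand is bounded by
$\Lambda\|f\|_\infty^2\|g\|_\infty$. For each $x>0$, it converges to
$\nu(\phi^\pm_x)/(2\pi x)$ by Theorem~\ref{th:tail}. Since
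$\phi^+_x+\phi^-_x=-2fg\sin(xf)$, the third term converges to
\[
-\frac1\pi\,\nu\Big(fg\int_0^M\frac{\sin(xf)}x\dd x\Big).
\]
The inner integral is uniformly bounded, and tends to $\frac\pi2\sgn(f)$ as
$M\to\infty$. Letting $\rho\to\infty$ and then $M\to\infty$, we conclude that
\[
G_\rho\longrightarrow i\pvint\n fg\dd\lambda-\tfrac12\nu(|f|g).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DFO}
J.~Desbois, C.~Furtlehner and S.~Ouvry.
Random magnetic impurities and the $\delta$ impurity problem.
arXiv:cond-mat/9412076, 1994. See also: Random magnetic impurities and the
Landau problem, arXiv:cond-mat/9509105, 1995.

\bibitem{DPV}
E.~Di~Nezza, G.~Palatucci and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic partial differential equations of second order}.
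Springer, second edition, 1983.

\bibitem{Pitman}
E.~J.~G.~Pitman.
On the derivatives of a characteristic function at the origin.
\emph{Ann. Math. Statist.}, 27:1156--1160, 1956.

\bibitem{Protter}
P.~E.~Protter.
\emph{Stochastic integration and differential equations}.
Springer, second edition, 2004.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous martingales and Brownian motion}.
Springer, third edition, 1999.

\bibitem{LAWA}
I.~Sauzedde.
L\'evy area without approximation.
arXiv:2101.03992, 2021.

\bibitem{BWE}
I.~Sauzedde.
Planar Brownian motion winds evenly along its trajectory.
arXiv:2102.12372, 2021.

\bibitem{Green}
I.~Sauzedde.
Brownian windings, stochastic Green's formula and inhomogeneous magnetic
impurities. arXiv:2301.00551, 2023.

\bibitem{Amperean}
I.~Sauzedde.
Renormalised Amperean area of Brownian motions and Symanzik representation of
the 2D abelian Yang--Mills--Higgs field. arXiv:2412.16781, 2024.

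\bibitem{Werner94}
W.~Werner.
Sur les points autour desquels le mouvement brownien plan tourne beaucoup.
\emph{Probab. Theory Related Fields}, 99:111--144, 1994.

\bibitem{Werner95}
W.~Werner.
Formule de Green, lacet brownien plan et aire de L\'evy.
\emph{Stochastic Process. Appl.}, 57:225--245, 1995.

\bibitem{Yor}
M.~Yor.
Formule de Cauchy relative \`a certains lacets browniens.
\emph{Bull. Soc. Math. France}, 105:3--31, 1977.

\bibitem{Zygmund}
A.~Zygmund.
A remark on characteristic functions.
\emph{Ann. Math. Statist.}, 18:272--276, 1947.

\end{thebibliography}

\end{document}
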